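\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\NE}{\overline{NE}^1}
\newcommand{\ewt}{\operatorname{ewt}}

\begin{document}
\title[The Weierstrass divisor in genus at most 17]{Birational Contractions of $\Mb_{g,n}$ and the Weierstrass Divisor in Genus at most 17}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Weierstrass divisor is rigid and spans an extremal ray of the pseudoeffective cone of $\Mb_{g,1}$ for $2\le g\le 17$. We also construct a birational contraction of $\Mb_{g,n}$ contracting Logan's divisor $D_{a_1,\dots,a_n}$, for all positive weights, whenever $g+n\le 16$. In genus 16 and 17 the same construction does not give a contraction. There we classify the divisors that it extracts and show that they do not move.
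\end{abstract}

\maketitle

\section{Introduction}

Apart from the boundary, few extremal rays of the pseudoeffective cone $\NE(\Mb_{g,1})$ are known. The oldest candidate is the Weierstrass divisor $W$. It is a pointed Brill-Noether divisor, and it is the case $n=1$ of a family studied by Logan \cite{Logan}. We work over $\CC$ and assume $g\geq 2$.

\begin{definition}
Let $\mathbf a=(a_1,\dots,a_n)$ be positive integers with sum $g$. \textbf{Logan's divisor} $D_{\mathbf a}\subset\Mb_{g,n}$ is the closure of the locus of smooth pointed curves with $h^0(\sum a_ip_i)\ge 2$.
\end{definition}

A birational map of normal projective varieties is a \textbf{birational contraction} if its inverse contracts no divisor. The divisors contracted by such a map are extremal. They are also \textbf{rigid}, meaning that no multiple moves. Rulla \cite{Rulla} contracted $W$ in genus 2. Jensen \cite{J1} contracted $W$ in genus 3 and another pointed Brill-Noether divisor in genus 4, and posed the following problem.

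\begin{question}
For which $g$ does some pointed Brill-Noether divisor span an extremal ray of $\NE(\Mb_{g,1})$?
\end{question}

Jensen \cite{J2} later proved that $W$ is extremal in genus 5, and Chen \cite{C1} approached small genera through Teichm\"uller curves; see the survey \cite{C2}. We know of no published proof that $W$ is extremal in a genus above 5. Polishchuk \cite{P2} constructed, in every genus, a birational map sending $W$ to a point. He proved that it is a contraction for $g=2$ and suggested that this might always hold. At the other end of Logan's family, $D_{1,\dots,1}$ is contracted by the Abel--Jacobi map; see \cite{FV}.

Our first result extends the contractions of \cite{Rulla, J1} to higher genus and to several marked points.

\begin{theorem}\label{A}
If $g+n\le 16$, then for every $\mathbf a$ there is a birational contraction of $\Mb_{g,n}$ contracting $D_{\mathbf a}$.
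\end{theorem}

This covers $W$ for $g\le 15$, and every $D_{\mathbf a}$ for $g\le 8$. For $n=1$ the map is Polishchuk's, and it is not a contraction in genus 16 or 17 (Remark \ref{exist}). Our main result is that $W$ remains extremal there.

\begin{theorem}\label{B}
For $2\le g\le 17$, the Weierstrass divisor is rigid and spans an extremal ray of $\NE(\Mb_{g,1})$. Moreover, $W,\Delta_1,\dots,\Delta_{g-1}$ span a simplicial face of this cone.
\end{theorem}

Some bound on $g$ is needed: by a theorem of Bakker and Grushevsky \cite{BG}, the second assertion fails for large $g$ (Remark \ref{large}). We do not determine the optimal bound, and we do not construct a contraction of $W$ in genus 16 or 17.

Both proofs use Polishchuk's moduli space of curves with a nonspecial divisor, where arbitrary reduced singularities are allowed. We show that a smoothable singularity with $\delta\le 17$ that occurs in codimension one is either a node or a union of 12 to 15 lines arising from a canonical curve of genus 3 or 5. Such unions of lines are familiar from the work of Pinkham, Greuel and Stevens on smoothability; see \cite{Pinkham, Stevens}. We then cover each of the resulting divisors by curves on which the Hodge class is very large.

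Section 2 recalls Polishchuk's spaces and gives a criterion for extremality. Sections 3 and 4 bound the dimension of a family of singularities. We prove Theorem \ref{A} in section 5 and Theorem \ref{B} in section 6.

\section{Nonspecial curves and negative divisors}

Let $\mathcal U$ parametrize data $(C,p_i,v_i)$ as follows. The curve $C$ is reduced, connected and projective of arithmetic genus $g$. The $p_i$ are distinct smooth points with $\sum p_i$ ample and $h^1(\sum a_ip_i)=0$, and $v_i$ is a nonzero tangent vector at $p_i$. The torus $\mathbb G_m^n$ rescales the $v_i$.

\begin{theorem}[{\cite[Theorem A]{P1}; see \cite[\S1.1]{P2}}]
$\mathcal U$ is an affine scheme of finite type. Its coordinate ring is generated by eigenfunctions with weights of the form $k\mathbf e_i-l\mathbf e_j$, where $k>a_i$ and $l\le a_j$.
\end{theorem}

Let $N$ be the normalization of the closure in $\mathcal U$ of the locus of smooth curves. The weights above become positive under $\mathbf e_i\mapsto 1/a_i$, so invariant functions on $N$ are constant. For a general character in the interior of the weight cone, the semistable locus is nonempty and equal to the stable locus. The quotient $X$ is therefore a normal projective geometric quotient, birational to $\Mb_{g,n}$. For $n=1$ we have $X=\operatorname{Proj}\CC[N]$, and we write $H=\OO_X(1)$.

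\begin{definition}
A prime divisor of $X$ is \textbf{extra} if its general curve is not nodal.
\end{definition}

The general curve of any other divisor has at most one node. It is stable, since a rational tail would give $h^0(\sum a_ip_i)>1$. Hence $X\dashrightarrow\Mb_{g,n}$ is an isomorphism at the generic point of such a divisor, and by semicontinuity the image of this point is not in $D_{\mathbf a}$.

We use Nakayama's decomposition $M=P_\sigma(M)+N_\sigma(M)$ of a pseudoeffective $\mathbb R$-divisor on a smooth projective variety \cite[III.1]{Nakayama}. The divisor $N_\sigma(M)$ is effective, depends only on the numerical class of $M$, is subadditive in $M$, and is at most $M$ if $M$ is effective. The class of $P_\sigma(M)$ is a limit of movable classes.

Given a $\mathbb Q$-divisor $F$, call a prime divisor $E$ \textbf{$F$-negative} if the curves $\ell\subset E$ with $F\cdot\ell<0$ do not all lie in a countable union of proper closed subsets of $E$.

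\begin{lemma}\label{criterion}
Let $\alpha:Z\to\Mb_{g,n}$ and $\beta:Z\to X$ be birational morphisms, with $Z$ smooth and projective. Let $F\ge0$ be a $\mathbb Q$-divisor on $Z$ with $-F$ nef over $X$. Let $M_1,\dots,M_s$ be distinct prime divisors on $\Mb_{g,n}$ such that every component of every $\alpha^*M_i$ is $\beta$-exceptional or $F$-negative. Then the $M_i$ are rigid and span a simplicial face of $\NE(\Mb_{g,n})$.
\end{lemma}

\begin{proof}
Let $M$ be the pullback of a nonnegative combination of the $M_i$. Then $P=P_\sigma(M)$ satisfies $0\le P\le M$. Suppose $P\neq0$. Subtracting an ample divisor from a large multiple of the pullback of an ample divisor on $X$, we find a $\mathbb Q$-divisor $G\ge0$ whose support contains that of $P$, with $-G$ ample over $X$.

In each component $E$ of $P$ choose a curve $\ell_E$ that is contracted by $\beta$ or satisfies $F\cdot\ell_E<0$. We may assume that $\ell_E$ lies in no other component of $F+G$. Since $P$ is a limit of movable classes, we may also assume $P\cdot\ell_E\ge0$. For small $t>0$ we have $(F+tG)\cdot\ell_E<0$ for all $E$. Let $c>0$ be minimal with $c(F+tG)\ge P$. Some component $E$ of $P$ does not appear in the difference, so $c(F+tG)\cdot\ell_E\ge P\cdot\ell_E\ge0$. This is a contradiction.

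Thus $M=N_\sigma(M)$, which gives rigidity and linear independence. Suppose $M\equiv A+B$, where $A$ and $B$ are pullbacks of pseudoeffective classes. The three pseudoeffective classes $P_\sigma(A)$, $P_\sigma(B)$ and $N_\sigma(A)+N_\sigma(B)-M$ sum to zero, so they vanish. Hence $A\equiv N_\sigma(A)\le M$, and pushing forward finishes the proof.
\end{proof}

\section{Numerical semigroups}

Following Pflueger \cite{Pflueger}, the \textbf{effective weight} $\ewt(S)$ of a numerical semigroup $S$ is the number of pairs $a<b$ with $a$ a minimal generator and $b$ a gap. Let $\delta$ be the number of gaps, $m$ the least positive element, and $h=\delta-m+1$. Note that $3\delta-1-m=2m+3h-4$. Put
$$\epsilon(h,m)=h(m-h)-(2m+3h-4)=(h-2)(m-h-5)-6.$$
The pairs with $0\le h<m$, $2\le\delta\le17$ and $\epsilon\ge0$ are the following.
\begin{equation}\label{list}
\begin{array}{c|ccccccc}
h&3&3&4&4&4&5&5\\
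m&14&15&12&13&14&12&13\\ \hline
\delta&16&17&15&16&17&16&17\\
\epsilon&0&1&0&2&4&0&3
\end{array}
\end{equation}

\begin{proposition}\label{semigroup}
Suppose $2\le\delta\le17$ and $\ewt(S)\ge3\delta-1-m$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The pair $(h,m)$ appears in \eqref{list}, and every integer in $[2m,3m)$ is a sum of two positive elements of $S$.
\item[(b)] The gaps are $1,\dots,12,14,23,24,25,27$, and $\ewt(S)=37=3\delta-1-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h_j$ be the number of gaps between $jm$ and $(j+1)m$, so $h_1\ge h_2\ge\cdots$. Put $e=m-h_1$ and $u=h-h_1$. Then $e+2h_1+u\le18$. Write $\epsilon_1=(h_1-2)(e-5)-6$ and $\Phi=\ewt(S)-(2m+3h-4)\ge0$.

Let $\Gamma=\{x\in[0,m):m+x\in S\}$, a set of size $e$. Let $x_1<\dots<x_{h_1}$ be the other integers in $[0,m)$, and let $k_l=|\Gamma\cap[0,x_l]|$. The gaps below $2m$ contribute $\sum k_l=eh_1-c$ to $\ewt(S)$, where
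$$c=\sum_l(e-k_l)=\sum_{x\in\Gamma}x-\binom e2\ge 0.$$
The reflection $x\mapsto x_l-x$ shows that
\begin{equation}\label{reflect}
x_l\notin\Gamma+\Gamma\quad\Longrightarrow\quad k_l\le l.
\end{equation}

\textbf{Case 1 -- $u=0$:} Here $\Phi=\epsilon_1-c$, so $(h,m)$ appears in \eqref{list}. If some $x_l\notin\Gamma+\Gamma$, then $c\ge l(e-l)\ge e-1\ge6>\epsilon_1$. So (a) holds.

\textbf{Case 2 -- $u>0$ and $e>h_1$:} Now $\Gamma+\Gamma$ meets every class mod $m$, so all gaps are below $3m$. The gaps above $2m$ are the $2m+x_l$ for $l$ in a set $Y$ of size $u$. Write $\max Y=L=u+d$, so that $L\le h_1\le5$.

To each index $l$ assign the pairs whose gap is $m+x_l$, the pairs whose generator is $2m+x_l$, and the pairs whose gap is $2m+x_l$ and whose generator is below $2m$. This accounts for all pairs. By \eqref{reflect}, the $i$-th element of $Y$ receives at most $e+l\le e+d+i$ pairs. An index $l<L$ outside $Y$ receives at most $l+(L-l)$ if $2m+x_l$ is a generator, and at most $k_L\le L$ otherwise. An index $l>L$ receives at most $e$. Summing,
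$$\Phi\le\epsilon_1+d(L+u-e)+u(u-5)/2 .$$

Suppose $e\ge h_1+u$. Then $u\le3$ and $\Phi\le\epsilon_1-2$. By \eqref{list} we get $(h_1,e,u)=(4,9,1)$, and all our estimates are equalities. So $d=0$, $k_1=1$ and $k_2=k_3=k_4=9$, which is (b).

Suppose $e<h_1+u$. Then $u\ge2$, so $\epsilon_1\le0$, and the middle term is at most $(h_1-u)(u-1)$. For $h_1\le4$ this gives $\Phi\le-1$. For $h_1=5$ we must have $(e,u)=(6,2)$, and $\Phi\le-3$.

\textbf{Case 3 -- $u>0$ and $e\le h_1$:} Here $e\le5$ and $\epsilon_1<0$. Suppose that exactly $s$ of the $x_l$ lie in $\Gamma+\Gamma$. If $x_l$ is the $i$-th largest of these, then $k_l\le l+i$, because either $l+i>h_1\ge e$ or \eqref{reflect} applies to one of $l+1,\dots,l+i$. Hence
\begin{equation}\label{cost}
c\ge\binom e2-\binom{s+1}2,\qquad c+us\ge(e-1)\min(u,e/2).
\end{equation}
The second inequality follows from the first by concavity if $s\le e-1$, and is clear otherwise.

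Generators are distinct mod $m$, and none lies in these $s$ classes. So for $j\ge2$, a gap between $jm$ and $(j+1)m$ exceeds at most $m-h_j-s$ generators. Thus
$$\Phi\le\epsilon_1-c-us+\Sigma,\qquad \Sigma=\sum_{j\ge2}h_j(m-3-h_j).$$
If $u=1$ this gives $\Phi\le(h_1-2)(e-4)-7<0$. If $m\le4$ then $\Sigma\le0$. So $u\ge2$ and $5\le m\le10$. By \eqref{cost} we need
$$\Sigma\ge2m-1\ \ (e\le3),\qquad\Sigma\ge m+6\ \ (e=4),\qquad\Sigma\ge14\ \ (e=5).$$
We have $u\le18-2m+e$. All gaps are at most $2\delta-1\le33$, so $\Sigma$ has at most $\lfloor33/m\rfloor-1$ nonzero terms.

For $m=5,6,7$ we get $\Sigma\le5,8,12$, which is too small. For $m=8$ each term is at most 6, so $h_4>0$. This forces $h_2\ge e$, since otherwise sums of an element of $[m,2m)$ and an element of $[2m,3m)$ meet every class. Then $(h_2,h_3,h_4)=(e,1,1)$, and $\Sigma=e(5-e)+8$ is again too small. For $m=9,10$ the only possibilities are
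$$(m,e,h_2,h_3)=(9,4,2,2)\quad\text{and}\quad(10,5,2,1).$$
These require $c+4s\le7$ and $c+3s\le10$, respectively. In both cases \eqref{cost} gives $s=0$, so $\Gamma$ is closed under sums less than $m$.

In the first case $\Gamma$ has four elements, with sum at most 13. Its least positive element cannot be 1 or 2, by closure, or at least 4, by the sum. So $\Gamma=\{0,3,4,6\}$, which is not closed. In the second case all estimates are equalities. So $\Gamma=\{0,2,4,6,8\}$, and both gaps between 20 and 30 exceed eight generators. Then $21\in S$, which contradicts $h_3=1$.
\end{proof}

\section{Families of smoothable singularities}

Let $(h,m)$ appear in \eqref{list}. Put $k=4$ if $h=3$, and $k=2$ otherwise. Put $m_0=(2k-1)(h-1)$, which is $14,9,12$ for $h=3,4,5$. Let $R$ be an $m$-dimensional product of algebras of the form $\CC[z]/z^\mu$. For a subspace $U\subset R$, let $U^k$ be the image of $\operatorname{Sym}^kU$ in $R$, and define
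$$G_R=\{U\in Gr(h,R):\dim U^k\le m_0\}.$$

\begin{lemma}\label{codim}
If $h=3$ or $5$, then $G_R$ has pure codimension $\epsilon$, and it is irreducible if $(h,m)\ne(3,15)$. If $h=4$, then $G_R$ has codimension at least $m-9$ when $R$ is reduced, and at least $4$ when $R=\CC[z]/z^m$ with $m\ge13$.
\end{lemma}

\begin{proof}
There is nothing to prove if $m=m_0$. For $(3,15)$ and $(5,13)$, the locus is determinantal, and each component has codimension at most $\epsilon$. For $(3,15)$ it is a proper subset, because a general divisor of type $R$ on a smooth plane quintic lies on no quartic.

For $(5,13)$, a point of $G_R$ is isotropic for a form $\xi(xy)$ with $0\ne\xi\in R^*$. The radical of this form is one of finitely many ideals $J$. Let $l=\dim R/J$, and let $j\le l/2$ be the dimension of the image of $U$ in $R/J$. Since $[\xi]$ moves in $\PP^{l-1}$, these $U$ have codimension at least
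$$(5-j)(l-j)+\binom{j+1}2-(l-1).$$
This is at least 4 unless $(j,l)=(5,13)$. That stratum is irreducible, and the bound for it is 3.

For $h=4$, a basis $(u_1,\dots,u_4)$ of $U$ satisfies a quadric $Q\in\PP^9$. If $R$ is reduced, each $Q$ imposes $m$ conditions. The same holds for $R=\CC[z]/z^m$ if $Q$ has rank at least 2. Indeed, we may write $Q=u_1u_2+Q'(u_3,u_4)$, and the fibers of the multiplication map $R^2\to R$ have dimension at most that of the zero fiber, which is $m$. If $Q$ has rank 1 and $m\geq13$, then $U\cap z^7R\ne0$, a condition of codimension 4.
\end{proof}

The next lemma is a form of Buchweitz's obstruction to smoothability; see \cite[\S2]{Stevens}.

\begin{lemma}\label{buch}
Let $C$ be a smoothable integral projective curve of arithmetic genus $\delta$, and let $\omega^k$ be $\omega_C^{\otimes k}$ modulo torsion. Then $\chi(\omega^k)\le(2k-1)(\delta-1)$.
\end{lemma}

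\begin{proof}
The total space of a one-parameter smoothing is normal. The $k$-th reflexive power of its relative dualizing sheaf is flat over the base. It restricts to a torsion-free sheaf of rank one on $C$ that contains $\omega^k$.
\end{proof}

Consider a curve singularity $(A,\mm)$ with normalization $B=\prod_{i=1}^r\CC[[z_i]]$. Put $I=\mm B$. The multiplicity is $m=\dim B/I\ge r$. We set $\delta=\dim B/A$ and $h=\dim I/\mm=\delta-m+1$.

Suppose $I^2\subset\mm$, and let $D=\operatorname{Spec}B/I$. Then $A$ is determined by the annihilator
$$U\subset\omega_B(2D)|_D$$
of $\mm/I^2$ under the residue pairing. Choosing a generator, we view $U$ as a point of $Gr(h,R)$, where $R=B/I$.

\begin{proposition}\label{dimension}
Consider an irreducible $\tau$-dimensional variety of smoothable subalgebras $A\subset B$, with $I$ and $\delta$ fixed and $1\le\delta\le17$. Then $\tau\le3\delta-1-m$. If equality holds and $\delta\ge2$, then $(h,m)$ appears in \eqref{list} and the general member satisfies $\mm^2=I^2$.
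\end{proposition}

\begin{proof}
If $\delta=1$ then $m=2$ and $\tau=0$. Assume $\delta\ge2$ and $\tau\ge3\delta-1-m$.

We first make the branches collide. In one member of the family choose $f\in\mm$ generating $I$. Identify $B$ with the completion of $\CC[z]$ along a monic polynomial $P$ of degree $m$, in such a way that $f=P$. Each member now gives a subalgebra $\CC+\mm$ of $\CC[z]$ with $(P^\nu)\subset\mm\subset(P)$, for a fixed $\nu\geq 3$. Rescale $z$, replacing $P$ by $P_t=t^mP(z/t)$, and take the closure in the relative Grassmannian of $(P_t)/(P_t^\nu)$.

The fiber at $t=0$ has pure dimension $\tau$. It consists of subalgebras $\CC+\mm_0$ with $\mm_0\subset(z^m)$ of codimension $h$, and one of them contains $z^m$. The associated projective rational curves are limits of smoothable curves, so they are smoothable. Choose a component $\mathcal Z$ through a member containing $z^m$. The semigroup $S$ of orders of its general member has multiplicity $m$ and $\delta$ gaps.

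An algebra with semigroup $S$ contains, for each $a\in S$, a unique element $z^a+\sum c_{ab}z^b$, where $b$ runs over the gaps above $a$. It is determined by these elements for the generators $a$. So $\tau\le\ewt(S)$, and Proposition \ref{semigroup} applies.

Suppose we are in case (b). Then $\tau=37$, so the 37 coefficients of the generators are general. The dualizing module contains the forms
$$\eta_b=\Big(z^{-b-1}-\sum_{0<a<b,\ a\in S}c_{ab}z^{-a-1}\Big)dz$$
for all gaps $b$, and $c_{26,27}=2c_{13,14}$. Modulo $z^{13}$, the series $z^{28}\eta_b/dz$ for $b=27,25,24,23$ therefore span a general subspace with orders $0,2,3,4$. This subspace specializes to $\langle1,z^2,z^5,z^6\rangle$, whose ten products are independent modulo $z^{13}$. The orders of $z^{28}\omega/dz$ are the numbers $27-b$ with $b\in\mathbb Z\setminus S$, so its square also attains the order 13 and all orders from 15 on. The square thus has colength at most 4 in $\CC[[z]]$. Hence $\chi(\omega^2)\ge53-4>48$, contradicting Lemma \ref{buch}.

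So we are in case (a). The map $\mm_0\otimes\mm_0\to(z^{2m})/(z^{3m})$ is then surjective for the general member of $\mathcal Z$. This is an open condition, so $\mm^2=I^2$ for the general member of the original family as well.

It remains to show that $\mathcal Z$ has codimension at least $\epsilon$ in $Gr(h,R)$, where $R=\CC[z]/z^m$. If its general point $U$ lies in $zR$, the codimension is at least $h\ge\epsilon$. Otherwise $U$ contains a unit, and the completed stalk of $\omega^k$ is $z^{-2mk}(U^k+z^m\CC[[z]])dz^k$. Then
$$\chi(\omega^k)=(2k-1)(m-1)+\dim U^k,$$
so $U\in G_R$ by Lemma \ref{buch}. Now apply Lemma \ref{codim}.
\end{proof}

\section{Contraction of $\Mb_{g,n}$}

We now classify the extra divisors. The link between cones over points and canonical curves that appears below is due to Pinkham and Stevens; see \cite[Theorem 1.8]{Stevens}.

\begin{proposition}\label{extra}
Let $g+n\le18$, and let $C$ be the general curve of an extra divisor $E$, with normalization $\widetilde C$.
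\begin{enumerate}
\item The curve $C$ has one singular point. It satisfies $r=m$ and $\mm^2=I^2$, and $(h,m)$ is $(3,14)$, $(3,15)$, $(5,12)$ or $(5,13)$.
\item The curve $\widetilde C$, with its marked points and the preimage $D$ of the singular point, is general. With these data fixed, $U$ varies in a family of codimension $\epsilon$ in $Gr(h,R)$.
\item The image of $C$ under $E\dashrightarrow\Mb_{g,n}$ is the stable model of $\widetilde C\cup_DT$, where $T$ is smooth of genus $h$. For a suitable trivialization along $D$ we have $U=H^0(\omega_T)|_D$. In particular $U\in G_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor of $N$ corresponding to $E$ has dimension $3g-4+2n$. Let the singular points of $C$ have invariants $\delta_j,r_j,m_j$. Since $C$ has at most $n$ components, $\sum\delta_j\le g+n-1\le17$. The curve $\widetilde C$, with its marked points, tangent vectors and the preimages of the singular points, depends on at most $3g-3+2n-\sum(3\delta_j-r_j)$ parameters. With these data fixed, suppose that the $j$-th local ring moves in a family of dimension $\tau_j$. Then
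$$\sum_j(3\delta_j-r_j-\tau_j)\le1 .$$
By Proposition \ref{dimension}, the $j$-th term is at least $1+m_j-r_j$. So there is one singular point, $r=m$, and all the estimates are equalities. As the point is not a node, $\delta\ge2$. This proves (2), and it proves (1) except that we must exclude $h=4$.

The singularity is that of the cone $T_0\subset\PP^e$, where $e=m-h$, over $m$ points of the hyperplane at infinity. These points span the hyperplane and impose independent conditions on quadrics. Let $\mathcal H$ be the open subset of the Hilbert scheme of $T_0$ where the hyperplane section is a set of $m$ points with these properties. Under dilation toward the origin, each member of $\mathcal H$ tends to the cone over its hyperplane section. Indeed, the limit contains that cone and has the same Hilbert polynomial.

Since $I^2\subset\mm$, we have $H^1(\OO_{T_0}(1))=0$. A reduced curve has no local-to-global obstructions. So both $\mathcal H$ at $T_0$ and $\mathcal U$ at $C$ are smooth over the versal deformation space of the singularity. A general point $x\in N$ over $E$ picks out a branch of that space. This branch gives a point $x'$ over $T_0$ in the normalization $\mathcal H'$ of a component of $\mathcal H$.

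Every singular curve near $x$ has a point of multiplicity $m$, so the same holds near $x'$. A curve of degree $m$ with such a point is a cone. Thus every curve near $x'$ is smooth or a cone, and the general one is smooth.

Let $\theta$ be the map sending a point of $\mathcal H'$ to its hyperplane section. Each fiber of $\theta$ contains an $e$-dimensional family of cones, given by the position of the vertex. Cones form a proper closed subset of $\mathcal H'$, so all components of all fibers have dimension greater than $e$. A component $\Theta$ through $x'$ therefore contains a smooth curve $T$, of genus $h$.

Now $\Theta$ is invariant under dilation. It is finite over the attracting set of $T_0$, which is affine and positively graded. Being irreducible, $\Theta$ has a single fixed point, so the orbit of $T$ tends to $x'$. The affine curves along this orbit sweep out the affine cone over $T$. Blowing up the vertex replaces the singular point by $T$, attached along its hyperplane section. Lift this local smoothing to an arc in $N$ through $x$. The map $N\dashrightarrow\Mb_{g,n}$ is regular at $x$, so the arc computes its value, which is the stable model of $\widetilde C\cup_DT$.

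Apply the residue theorem on $T$ to the products of the affine coordinates with holomorphic forms. It gives $H^0(\omega_T)|_D\subset U$, and equality holds because $m>2h-2$. Hence $\dim U^k\le h^0(\omega_T^k)=m_0$, which proves (3).

Finally, suppose $h=4$. Then $G_R$ has codimension at least $m-9>\epsilon$ by Lemma \ref{codim}, contradicting (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $g+n\le16$, the singularities of the curves in $X$ have $\delta\le15$. Those in Proposition \ref{extra} have $\delta\ge16$, so there are no extra divisors. By section 2, the map $X\dashrightarrow\Mb_{g,n}$ contracts no divisor and sends no divisor into $D_{\mathbf a}$. Its inverse is the required contraction.
\end{proof}

By Lemma \ref{criterion} with $F=0$, each component of $D_{\mathbf a}$ is rigid and extremal in this range.

\section{The Weierstrass divisor in genus 16 and 17}

From now on $n=1$, $h\in\{3,5\}$ and $m\in\{m_0,m_0+1\}$. For an extra divisor, $g=g'+m+h-1$, where $g'$ is the genus of $\widetilde C$. So for $g\le17$ either $g'=0$, or $g'=1$ and $m=m_0$. We will cover each extra divisor by complete families on which the Hodge class of $T$ has large degree.

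We first recover $T$ from $U$. The space $\operatorname{Sym}^kU$ has dimension 15. Call $U\in G_R$ \textbf{good} if the kernel of $\operatorname{Sym}^kU\to R$ has dimension exactly $15-m_0$ and defines a nodal curve $T_U\subset\PP^{h-1}$. This curve is a plane quartic or an intersection of three quadrics, so it is stable of genus $h$.

\begin{lemma}\label{good}
If $R$ is reduced, then $G_R$ is irreducible, the points that are not good have codimension at least 2 in $G_R$, and the general $T_U$ is smooth. Good points are also dense in $G_R$ whenever $(h,m)\ne(3,15)$ or $R$ has $m-1$ maximal ideals.
\end{lemma}

\begin{proof}
A general divisor of type $R$ on a general canonical curve imposes $m_0$ conditions on $H^0(\omega^k)$, so it gives a good point. By Lemma \ref{codim}, good points are dense if $(h,m)\ne(3,15)$.

Let $\mathcal Q$ be the space of plane quartics or of nets of quadrics in $\PP^4$. Its dimension $q$ is 14 or 36. Bases $u\in R^h$ of points of $G_R$ form a set of pure dimension $hm-\epsilon=q+2m$. We count pairs $(u,Q)$ with $Q\in\mathcal Q$ and $Q(u)=0$.

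Let $R$ be reduced, so that $u$ is a list of $m$ vectors in $\CC^h$. Each $Q$ defining a curve contributes $2m$ dimensions. Smooth curves give an irreducible set of pairs of dimension $q+2m$, whose general member is good. Singular curves give dimension at most $q+2m-1$, and non-nodal curves at most $q+2m-2$. Among these pairs, those where the kernel is too large have dimension at most $q+2m-1$ and have positive-dimensional fibers over $u$. This proves the first assertion for $h=3$.

For $h=5$ we must also consider nets that do not define curves. We may assume that no nine of the vectors lie in a hyperplane, since this condition has codimension $5\ge\epsilon+2$. A net with a common factor depends on 10 parameters and defines a hyperplane and a line. Such nets contribute at most $10+2m+16$ dimensions. For any other net, the surfaces in the base locus have total degree at most 3, and there are two cases.
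\begin{itemize}
\item The surfaces lie in one hyperplane. Then the net vanishes on a plane or a quadric surface, so it depends on at most $\max(6+18,13+9)=24$ parameters. These nets contribute at most $24+2m+8$.
\item The surfaces span $\PP^4$. Then they include an irreducible nondegenerate cubic, or two planes spanning $\PP^4$, or a possibly reducible quadric and a plane outside its span. The net depends on at most $18$, $12+3$ or $13+6$ parameters. These nets contribute at most $19+3m$.
\end{itemize}
All three bounds are at most $q+2m-2$.

Finally, let $h=3$ and let $R$ have one double point. The tangent scheme of the affine cone over a quartic has dimension 4 if the quartic is reduced, and 5 otherwise. Non-reduced quartics have codimension 7. So the count used for reduced $R$ applies again.
\end{proof}

Consider a family $\pi:\widetilde{\mathcal C}\to\ell$ of pointed integral nodal curves over a smooth complete curve. Let $D$ be a relative Cartier divisor of degree $m$, with curvilinear fibers, disjoint from the marked section $p$. Put
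$$\RR_j=\pi_*\big(\omega_\pi(2D)^{\otimes j}|_D\big).$$
A subbundle $\VV\subset\RR_1$ of rank $h$ defines a flat family of curves, obtained by pinching $D$ to a point with $U$ equal to the fiber of $\VV$. The dualizing forms on a pinched curve are the sections of $\omega(2D)$ whose restriction to $D$ lies in $U$.

Suppose that all fibers of $\VV$ are good. Let $\mathcal K$ be the kernel of $\operatorname{Sym}^k\VV\to\RR_k$, and let $\zeta$ be the degree of the cokernel. Write $v=\deg\VV$ and $\rho=\deg\RR_k$, so that $\deg\mathcal K=15kv/h-\rho+\zeta$. The curves $T_U$ form a stable family in $\operatorname{Proj}\operatorname{Sym}\VV$. By adjunction, its Hodge bundle is $\VV\otimes\det\VV\otimes\det\mathcal K^*$, which has degree
\begin{equation}\label{hodge}
\lambda_T=h(\rho-\zeta)-(15k-h-1)v .
\end{equation}

\begin{proposition}\label{families}
Let $g'=0$, or let $g'=1$ and $m=m_0$. A general quadruple $(\widetilde C,p,D,U)$ with $U\in G_R$ lies in a family as above in which every $U$ is good, every pinched curve has $h^1(gp)=0$, and
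$$\lambda_T>\binom{g+1}2\deg\psi .$$
\end{proposition}

\begin{proof}
\textbf{Case 1 -- $g'=0$:} Put $p=\infty$, and let $D$ be defined by $P=z^m+c_2z^{m-2}+\dots+c_m$. The condition $h^1(gp)=0$ says that $U$ has a basis
$$\Big(z^{m-j}+\sum_{i<m-h}u_{ji}z^i\Big)\frac{dz}{P^2},\qquad j=1,\dots,h.$$
The coefficients $c_i$ and $u_{ji}$ have positive weights under rescaling of $z$. In the affine space with these coordinates, let $G$ be the locus where $U\in G_R$. Its components have codimension at most $\epsilon$, so by Lemma \ref{codim} they dominate the space of polynomials $P$. By Lemma \ref{good}, $G$ is irreducible, and its points are good outside codimension 2.

Substitute $y^w$ for each coordinate of weight $w$, using a new variable $y$ each time. We obtain a family over an ordinary projective space, on which $\psi=\OO(1)$ and
$$\VV=\bigoplus_{j=0}^{h-1}\OO(m+j),\qquad\RR_k=\bigoplus_{i=0}^{m-1}\OO\big(k(2m-1)-i\big).$$
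A general linear subspace $\Lambda$ of dimension $\epsilon+1$ meets the preimage of $G$ in a curve of good points. Each component of this curve passes through a general point of $G$. If $m=m_0$, the curve is a line and $\zeta=0$.

If $m=m_0+1$, consider the bundle of rank one quotients of $\RR_k|_\Lambda$. The map from $\operatorname{Sym}^k\VV$ to the tautological quotient vanishes on a locus that maps bijectively to our curve, so this locus has the expected dimension. Let $c=k(2m+h-1)/2$, and define numbers $s_j$ by
$$\sum s_jx^j=\frac{\prod(1-\alpha_ix)}{\prod(1-\beta_ix)},$$
where $\alpha_i$ and $\beta_i$ are the degrees of the summands of $(\operatorname{Sym}^k\VV)(-c)$ and $\RR_k(-c)$. Pushing forward the class of the zero locus gives $\deg\psi=s_\epsilon$ and $\zeta=cs_\epsilon+s_{\epsilon+1}$.

In both cases the $\alpha_i$ are $-4,\dots,4$, with multiplicities $1,1,2,2,3,2,2,1,1$. For $(3,15)$ we have $c=64$ and $\beta_i=38,\dots,52$, so
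$$s_1=675,\qquad s_2=243105 .$$
For $(5,13)$ we have $c=30$ and $\beta_i=8,\dots,20$. The sums $\sum\beta_i^j-\sum\alpha_i^j$ for $j=1,\dots,4$ are $182$, $2660$, $43316$ and $717248$. Newton's identities give
$$s_3=1261260,\qquad s_4=71435700 .$$
So some component of the curve has $\zeta/\deg\psi<425$ in the first case, and $\zeta/\deg\psi<87$ in the second. We take $\ell$ to be its normalization.

\textbf{Case 2 -- $g'=1$:} Here $g=m+h$ and $\zeta=0$. Let $\pi:Y\to\PP^1$ be the elliptic surface of a general pencil of plane cubics. Let $f$ be the fiber class, and let $p,p'$ be two of the exceptional sections. Then $\omega_\pi=\OO(f)$ and $\deg\psi=1$. Take a general
$$D\in|(m+1)(p+f)-p'| .$$
Contracting $p$ gives a del Pezzo surface of degree one. On it, this class is ample of anticanonical degree $m$, hence base-point free. By Kodaira vanishing it cuts out a complete linear system on each fiber. So $D$ is smooth and disjoint from $p$, and a general triple $(\widetilde C,p,D)$ occurs as a fiber of such a family. From $D\cdot f=m$ and $D^2=m^2-2$ we get
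$$\deg\RR_j=j(2m^2+m-4)-\tfrac12(m^2+m-2).$$

On every fiber, $\OO(D-mp)=\OO(p-p')$ has no cohomology. Hence $\RR_1\cong\pi_*\omega_\pi(2D-mp)$. Filter this bundle by order of vanishing along $p$. The successive quotients have degrees $m+1,\dots,2m-1$, and by the formula for $\deg\RR_1$ the remaining line bundle has degree $2m-3$.

Let $\mathcal W=\pi_*\omega_\pi(2D-gp)$ and $\mathcal J=\RR_1/\mathcal W$. The graded pieces of $\mathcal J$ have degrees $m+1,\dots,g$, and those of $\mathcal W$ have degree greater than $g$. So $\mathcal Hom(\mathcal J,\mathcal W)$ is globally generated and has no $H^1$. Let $\VV$ be the image of a general splitting of $\RR_1\to\mathcal J$. Every pinched curve has $h^1(gp)=0$, because $\VV$ is complementary to $\mathcal W$. The general fiber of $\VV$ is a general subspace. By Lemma \ref{good}, the points that are not good have codimension at least 2 in the relative Grassmannian, so a general splitting avoids them.

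The table lists the resulting degrees, divided by $\deg\psi$. The last column is computed from \eqref{hodge}.
$$\begin{array}{cccc|rrrr}
g&g'&h&m&v&\rho&\zeta&\lambda_T\\ \hline
16&0&3&14&45&1421&0&1743\\
16&0&5&12&70&486&0&750\\
17&0&3&15&48&1635&<425&>942\\
17&0&5&13&75&572&<87&>625\\
17&1&3&14&48&1504&0&1824\\
17&1&5&12&75&515&0&775
\end{array}$$
Since $\binom{g+1}2\le153$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a common resolution $\alpha:Z\to\Mb_{g,1}$, $\beta:Z\to X$. For any family of curves in $\mathcal U$, restriction of dualizing forms to $gp$ is an isomorphism. So $\det\pi_*\omega\cong\psi^{\binom{g+1}2}$. Over the smooth curves this identifies $\alpha^*\lambda$ with $\binom{g+1}2\beta^*H$. Let
$$F\sim_{\mathbb Q}\binom{g+1}2\beta^*H-\alpha^*\lambda$$
be the divisor of this identification. Since $\lambda$ is nef, $-F$ is nef over $X$.

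We claim that $F\ge0$. Take an arc in $Z$ whose general point is a smooth curve. After base change it gives a stable family $\mathcal C^s$ and a family $\mathcal C$ coming from $X$. The surface $\mathcal C^s$ has canonical singularities and $\mathcal C$ is normal. So every relative dualizing form on $\mathcal C^s$ is regular on $\mathcal C$, which proves the claim.

Let $E\subset Z$ be the strict transform of an extra divisor. By Proposition \ref{extra} and Lemma \ref{good}, it is generically finite over the irreducible space of quadruples $(\widetilde C,p,D,U)$ with $U\in G_R$. At a general point, the canonical image of $T$ satisfies at least $15-m_0$ equations of degree $k$, all vanishing on $D$. It therefore lies in the smooth curve $T_U$, and so $T\cong T_U$.

Take a family $\ell$ from Proposition \ref{families} through a very general quadruple. After a finite base change it lifts to $E$. By Proposition \ref{extra}(3), $\alpha^*\lambda\cdot\ell$ is the sum of $\lambda_T$ and the Hodge degree of $\widetilde{\mathcal C}$, so it is at least $\lambda_T$. Also $\beta^*H\cdot\ell\le\deg\psi$, since a function of weight $w$ on $\mathcal U$ gives a regular section of $\psi^w$ on $\ell$. Hence $F\cdot\ell<0$, and $E$ is $F$-negative.

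The curves in $X$ are irreducible and satisfy $h^0(gp)=1$. So each divisor of $Z$ lying over $W\cup\Delta_1\cup\dots\cup\Delta_{g-1}$ is $\beta$-exceptional or is the strict transform of an extra divisor. Lemma \ref{criterion} now gives the theorem.
\end{proof}

\begin{remark}\label{exist}
Each row of the table occurs. Embed a general curve $T$ of genus $h$ by a general divisor $D$ of degree $m\ge2h+1$. It is projectively normal, so the affine cone over it smooths the singularity with $U=H^0(\omega_T)|_D$. These pinched curves form a locus of codimension one in $X$. Its image in $\Mb_{g,1}$ consists of curves with at least $m$ nodes. So $\Mb_{g,1}\dashrightarrow X$ is not a contraction for $g=16,17$.
\end{remark}

\begin{remark}\label{large}
By \cite[Theorem 1.1]{BG}, the effective slope of $\Mb_g$ tends to zero. In particular $4\lambda-\delta_0$ is $\mathbb Q$-effective for large $g$. Work modulo $\delta_1,\dots,\delta_{g-1}$. Then $W=\binom{g+1}2\psi-\lambda$, and the Wronskian of the quadratic differentials has class $\frac92g(g-1)\psi-13\lambda+\delta_0$. The sum of these two effective classes, $4\lambda-\delta_0$ and the Wronskian, is $9(W-g\psi)$. Since $\psi$ is big, $W+c\sum_{i\ge1}\Delta_i$ is big for $c\gg0$. So for large $g$ the divisors in Theorem \ref{B} lie on no proper face of $\NE(\Mb_{g,1})$.
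\end{remark}

\end{document}
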